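# Extinction of solitons in a short pulse passing the zero-dispersion point of a nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a pulse that passes from normal to anomalous dispersion in a nonlinear waveguide. Clarke, Grimshaw and Malomed observed numerically that raising the energy $E$ at fixed "mass" $M_0$ eventually destroys every soliton. We prove this for every mass, every pulse shape in $H^{1,1}$ and a general class of dispersion profiles. We also find the limiting spectrum exactly: the focusing transmission coefficient of the output tends to the reciprocal of the defocusing one of the input. For the sech pulse, no solitons form if $E\ge e^{C(1+M_0)}$, whereas they do form if $M_0\ge\pi$ and $E\le cM_0^{3/2}$.

## 1. Introduction

In dispersion-decreasing fibers, and in waveguides for internal ocean waves, the dispersion can change sign along the path of a pulse. Without third-order dispersion, the pulse obeys the nonlinear Schrödinger (NLS) equation

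$$iu_z+\alpha(z)u_{tt}+2|u|^2u=0,\qquad u(-1,t)=h f(ht). \tag{1}$$

Clarke, Grimshaw and Malomed [1] took $\alpha=z$ on $[-1,1]$, $\alpha=1$ for $z>1$, and $f=m\,\mathrm{sech}\,x$. They charted the outcome numerically in terms of

$$M_0=\int|u(-1,t)|\,dt=\pi m,\qquad E=\int|u|^2dt=2m^2h .$$

They found that single solitons, breathers and counterpropagating pairs all give way to radiation as $E$ grows at fixed $M_0$, and attributed this to the chirp of the output. Their computation covers a bounded window of parameters. We know of no proof, and of no determination of the limiting spectrum.

Related work concerns either prescribed chirps or weak nonlinearity. Soliton formation from a linearly chirped Gaussian was examined in [2]. For quasi-linear pulses under strong dispersion management, the Fourier intensity was found in [3] to be an asymptotic invariant. The present problem is not quasi-linear. For $m>1/2$ the input would contain solitons if it were launched directly into the anomalous region, and the dispersion accumulated in [1] cancels exactly at $z=1$. We show that the correct invariant is a nonlinear counterpart of the Fourier intensity.

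We use the defocusing asymptotics of Zakharov and Manakov [4], as proved by Deift and Zhou [5], and the idea of following scattering data under a perturbation (see [6]). We also need a growth estimate for the linearized equation. Estimates of this kind are due to Banica and Vega [7] for a constant background, and to Kawamoto and Mizutani [8] and Shen and Wu [9] for prescribed asymptotic profiles. Lemma 1 is a version suited to variable dispersion of either sign, with controlled constants.

Throughout, $f\in H^{1,1}=\{f:\ f,f',xf\in L^2\}$, $\alpha\in C^1[-1,1]$, $\alpha=1$ for $z>1$, and

$$\alpha(\pm1)=\pm1,\qquad D(z):=-\int_{-1}^z\alpha>0\quad(-1<z<1).$$

The last condition says that a linear pulse does not refocus before $z=1$. In [1], $D=(1-z^2)/2$. The limit $E\to\infty$ at fixed $M_0$ is $h\to\infty$.

## 2. Scattering data

Put $u=h\psi(z,ht)$ and $\Lambda=h^2$, so that

$$i\psi_z+\Lambda(\alpha\psi_{xx}+2|\psi|^2\psi)=0,\qquad\psi(-1)=f. \tag{2}$$

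This problem is locally well posed in $H^{1,1}$, and the solution persists while $\|\psi_x\|$ is bounded. Here $\|\cdot\|$ is the $L^2$ norm. The differential identities below are justified by smooth approximation.

Consider the Zakharov–Shabat problem with a coupling constant $g$,

$$Y_x=\begin{pmatrix}-i\lambda&q\\-g\bar q&i\lambda\end{pmatrix}Y. \tag{3}$$

For real $\lambda=k$, let $S$ be its scattering matrix, and put $a=S_{11}$ and $P=S_{11}S_{22}$. Then $P$ is entire in $g$, and $P=|a|^2$ for real $g$. We use the following standard facts [10].

* The function $a(\lambda;g,q)$ is analytic for $\operatorname{Im}\lambda>0$, continuous up to the real axis, and tends to 1 at infinity. It depends continuously on $(g,q)\in\mathbb C\times L^1$, uniformly in $\lambda$. Hence its number of zeros is constant under deformations that create no real zero.
* For $g<0$, we have $1\le|a|\le\exp(|g|^{1/2}\|q\|_1)$.
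* For $g>0$ and real $k$, the system is unitary after a diagonal rescaling. Thus $|a|\le1$, and Duhamel's formula gives
$$|\partial_ga|\le g^{-1/2}\|q\|_1,\qquad|a(k)-a(k')|\le Cg^{1/2}\|xq\|\,|k-k'|^{1/2}. \tag{4}$$
For $g=-1$ the second bound holds with a factor $e^{C\|q\|_1}$ in place of $g^{1/2}$.
* If $g$ is real and $a$ has no zeros, then $\int\log|a|^2dk=-\pi g\|q\|^2$.

For constant $\alpha$, Eq. (2) conserves $a(\lambda;1/\alpha,\psi)$ and multiplies the off-diagonal entries of $S$ by explicit phase factors. For variable $\alpha\neq0$, the only further change comes from $g=1/\alpha(z)$. Therefore, with $q=\psi(z)$,

$$\frac{dP}{dz}=g'\partial_gP,\qquad\frac{d\Phi}{dz}=g'\partial_g\Phi,\qquad\text{where }\ \Phi:=-\frac{\log P}{2\pi g}. \tag{5}$$

We shall show that $\Phi$ is an adiabatic invariant, even across zeros of $\alpha$.

Write $a_{\rm in}=a(\lambda;-1,f)$ and $a_{\rm out}=a(\lambda;1,\psi(1))$. The zeros of $a_{\rm out}$ in the upper half-plane are the solitons. If there are none there or on the real axis, the field at $z>1$ is pure radiation [11].

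**Theorem 1.** *Let $f$ and $\alpha$ be as above, and let $\gamma<1/2$. For all sufficiently large $h$, the solution exists, $a_{\rm out}$ has no zeros in $\operatorname{Im}\lambda\ge0$, and*

$$\sup_{\operatorname{Im}\lambda\ge0}|a_{\rm out}(\lambda)\,a_{\rm in}(\lambda)-1|=O(h^{-\gamma}).$$

For $f=m\,\mathrm{sech}\,x$, continuing the Satsuma–Yajima solution [12] to $g=-1$ gives

$$\frac1{a_{\rm in}(\lambda)}=\frac{\Gamma(\frac12-i\lambda+im)\,\Gamma(\frac12-i\lambda-im)}{\Gamma(\frac12-i\lambda)^2}. \tag{6}$$

In particular $a_{\rm out}(0)\to\mathrm{sech}\,M_0$. The long-pulse limit $E\to0$ gives $\cos M_0$ instead, and its zeros are the familiar soliton thresholds.

**Theorem 2.** *For the model of [1] there are absolute constants $c,C>0$ with the following properties.*

*(a) If $E\ge e^{C(1+M_0)}$, then $a_{\rm out}$ has no zeros in $\operatorname{Im}\lambda\ge0$, and it equals (6) there with relative error at most $E^{-1/3}$.*

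*(b) If $M_0\ge\pi$ and $0<E\le cM_0^{3/2}$, then $a_{\rm out}$ has a zero in $\operatorname{Im}\lambda>0$.*

## 3. Strongly chirped pulses

Fix $0<\delta\le1/64$. Let $R=C_0(1+\|f\|_{H^{1,1}})$, with $C_0$ an absolute constant such that $R\ge16(1+\|f\|_1)$. The letter $C$ denotes constants depending only on $\alpha$ and $\delta$. **The letter $K$ denotes constants of the form $e^{CR}$.** Both may change from line to line.

Define

$$s=\Lambda D(z),\qquad d\tau=\frac{dz}{D},\qquad\psi=(2s)^{-1/2}e^{-ix^2/4s}\,V(\tau,y),\quad y=\frac x{2s}.$$

Substitution in (2) gives

$$iV_\tau+\beta V_{yy}+|V|^2V=0,\qquad\beta=\frac\alpha{4s}=\frac d{d\tau}\frac1{4s}, \tag{7}$$

and $\|V_y\|=\|(x-2is\partial_x)\psi\|$. Put

$$\varepsilon=s^{-1/4}\|V_y\|,\qquad\operatorname{osc}V=\sup_{|y-y'|\le s^{-1/2}}|V(y)-V(y')|\le\varepsilon.$$

We have $s_\tau/s=-\alpha$ and $\beta_\tau/\beta=\alpha+D\alpha'/\alpha$. Choose end intervals $I_-=[-1,z_1]$ and $I_+=[z_2,1]$ on which both quantities have modulus in $[\frac12,2]$. If $D(1)>0$, omit $I_+$ and set $z_2=1$.

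### 3.1 Growth of perturbations

Gronwall's inequality allows perturbations of $V$ to grow like $e^{R\tau}$, which is too fast. The true rate is arbitrarily small, because each frequency is unstable only while it drifts through a bounded range of $\beta\xi^2$.

**Lemma 1.** *On an interval of $\tau$, suppose that $\beta\ne0$, $\frac12\le|\beta_\tau/\beta|\le2$, $|U|^2\le R$, and*

$$\big|iU_\tau+|U|^2U\big|+|\beta|^{1/2}|U_y|+|\beta U_{yy}|\le\omega,$$

$$\big\|iw_\tau+\beta w_{yy}+2|U|^2w+U^2\bar w\big\|\le\omega\|w\|+G(\tau).$$

*There is a $K$ such that, if $\omega\le1/K$,*

$$\|w(\tau)\|\le Ke^{\delta|\tau-\tau'|}\|w(\tau')\|+K\Big|\int_{\tau'}^\tau e^{\delta|\tau-\tau''|}G(\tau'')\,d\tau''\Big|.$$

*Proof.* The hypotheses are invariant under reversal of $\tau$ with conjugation, so take $\tau>\tau'$. Let $\theta\in(0,1)$ be small, depending only on $\delta$. Put $L=R/\theta$, $\ell=\theta^2/R$ and $p=|\beta|\xi^2$, where $\xi$ is dual to $y$. Define the Fourier multipliers

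$$\varphi=\frac L{p+L},\qquad b_1=\frac{\varphi^2}{p+\ell},\qquad b_2=-\frac{2(1-\varphi^2)}{\beta\xi^2},\qquad b=b_1+b_2,$$

$$\kappa=\frac{\sqrt R\,\varphi\,p}{\theta^2\sqrt{p+\ell}},\qquad\Theta=\exp\Big(\pm\int_0^p\kappa\,\frac{dp'}{p'}\Big).$$

The sign is chosen so that $\Theta_\tau=-|\beta_\tau/\beta|\,\kappa\Theta$. Since $\int_0^\infty\kappa\,dp/p\le\pi\theta^{-5/2}R$, we have $1/K\le\Theta\le K$. Direct calculation gives

$$|b_2|\le\frac{4\theta}R,\qquad|p\,\partial_pb|\le6\theta\kappa b_1+\frac{5\theta}R,\qquad|4+2\beta\xi^2b|\le6\varphi^2\le6\theta(1+\kappa)\sqrt{\frac{b_1}R}. \tag{8}$$

For the middle bound, note that $|p\,\partial_pb_2|\le2/L$ and $|p\,\partial_pb_1|\le3b_1p/(p+\ell)$. The latter is at most $3/L$ when $p\ge L$, while $\kappa\ge p/(2\theta(p+\ell))$ when $p\le L$.

The symbols $\Theta$ and $(1+\kappa)^{1/2}\Theta$, viewed as functions of $|\beta|^{1/2}\xi$, have derivatives of $H^1$ norm at most $K$. The inverse Fourier transforms of these derivatives therefore have $L^1$ norm at most $K$. By Schur's test, the commutators of the two multipliers with $U$, $\bar U$, $U^2$ and $|U|^2$ have norm at most $K\omega$.

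Write $\bar Uw=n+ij$ with $n,j$ real. The commutator bound gives, for $\Sigma=\Theta$ or $(1+\kappa)^{1/2}\Theta$,

$$\|\Sigma n\|^2+\|\Sigma j\|^2\le R\|\Sigma w\|^2+K\omega\|w\|^2. \tag{9}$$

The equations for $U$ and $w$ give

$$n_\tau=-\beta j_{yy}+e_0+|\beta|^{1/2}\partial_ye_1,\qquad\|e_0\|+\|e_1\|\le K(\omega\|w\|+G).$$

Here we used $\bar Uw_{yy}=(\bar Uw)_{yy}-2(\bar U_yw)_y+\bar U_{yy}w$. The potential terms contribute only to $j_\tau$.

Now set

$$F=\|\Theta w\|^2+\langle b\Theta n,\Theta n\rangle,\qquad F_i=\langle\kappa^i\Theta w,\Theta w\rangle+\langle\kappa^ib_1\Theta n,\Theta n\rangle\quad(i=0,1).$$

By (8) and (9), $|F-F_0|\le5\theta F_0$ for small $\omega$. Thus $F$ is comparable to $\|w\|^2$ within factors $K$.

Differentiate $F$ and commute $\Theta$ through the coefficients. The term $U^2\bar w$ contributes $4\langle\Theta n,\Theta j\rangle$. The terms $e_0,e_1$ are harmless because $(1+p^{1/2})|b|\le K$. Up to an error $K(\omega\|w\|+G)\|w\|$,

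$$F_\tau=-2\Big|\frac{\beta_\tau}\beta\Big|\big(F_1+\langle\kappa b_2\Theta n,\Theta n\rangle\big)+\frac{\beta_\tau}\beta\langle p\,\partial_pb\;\Theta n,\Theta n\rangle+\langle(4+2\beta\xi^2b)\Theta n,\Theta j\rangle .$$

By (8), the last term is at most

$$3\theta\langle(1+\kappa)b_1\Theta n,\Theta n\rangle+3\theta R^{-1}\langle(1+\kappa)\Theta j,\Theta j\rangle.$$

Applying (8) and (9) to all terms, we obtain

$$F_\tau\le-F_1+C'\theta(F_0+F_1)+K(\omega\|w\|+G)\|w\|$$

with an absolute constant $C'$. Choosing first $\theta$ and then $\omega$ small gives $F_\tau\le2\delta F+KGF^{1/2}$, which proves the lemma. ∎

Suppose that $|V|^2\le R$ and $\operatorname{osc}V\le1/K$ on a subinterval of $I_\pm$. Let $U$ be the mollification of $V$ on the scale $s^{-1/2}$. The $y$- and $\tau$-derivatives of the mollifier have mean zero. Hence, by (7), Lemma 1 applies to $w=V_y$ with $G=0$ and $\omega=CR\sup\operatorname{osc}V$. Thus

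$$\|V_y(\tau)\|\le Ke^{\delta|\tau-\tau'|}\|V_y(\tau')\|,\qquad|\tau-\tau'|\le2\,|\log(s/s')|. \tag{10}$$

### 3.2 The spectrum of a chirped pulse

**Lemma 2.** *Let $|V|^2\le R$, $\varepsilon\le1$, $|g|<3$ and $|\operatorname{Im}g|<1/(8R)$. Then, for all real $k$,*

$$\big|P(k;g,\psi)-e^{-2\pi g|V(2k)|^2}\big|\le K\varepsilon.$$

*Proof.* In (3) put $Y=e^{-i\sigma_3x^2/8s}X$ and $x=4ks+\sqrt{2s}\,\xi$, where $\sigma_3=\mathrm{diag}(1,-1)$. Then

$$X'=\Big(\frac{i\xi}2\sigma_3+Q\Big)X,\qquad Q=\begin{pmatrix}0&c\\-g\bar c&0\end{pmatrix},\qquad c(\xi)=V\Big(2k+\frac\xi{\sqrt{2s}}\Big).$$

We have $\|c'\|\le\varepsilon$, so $|c(\xi)-c(0)|\le\varepsilon|\xi|^{1/2}$. A superscript 0 will refer to the same system with $c$ frozen at $c(0)$.

For $\pm\xi\ge\xi_0=6\sqrt R$, substitute

$$X=(I+B)e^{i\vartheta\sigma_3}Z,\qquad B=\frac{i\sigma_3Q}\xi,\qquad\vartheta=\int_{\pm\xi_0}^\xi\Big(\frac{\xi'}2+\frac{g|c|^2}{\xi'}\Big)d\xi'.$$

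Then $|B|\le\frac12$, and

$$Z'=e^{-i\vartheta\sigma_3}Ne^{i\vartheta\sigma_3}Z,\qquad N=-(I+B)^{-1}(BQB+B').$$

The quantities involved satisfy

$$|e^{\pm2i\vartheta}|\le\Big|\frac\xi{\xi_0}\Big|^{1/4},\qquad|N|\le C\Big(\frac{R^{3/2}}{\xi^2}+\frac{|c'|}{|\xi|}\Big),$$

$$|\vartheta-\vartheta^0|\le C\sqrt R\,\varepsilon|\xi|^{1/2},\qquad|N-N^0|\le C\Big(\frac{R\varepsilon}{|\xi|^{3/2}}+\frac{|c'|}{|\xi|}\Big).$$

So the coefficient of the $Z$ equation has $L^1$ norm at most $CR$. It differs from the frozen coefficient by at most $CR^2\varepsilon$ in $L^1$. On $|\xi|\le\xi_0$ the same two bounds hold after the unitary factor $e^{i\xi^2\sigma_3/4}$ is removed.

Let $\Omega$ be the matrix taking $Z(-\infty)$ to $Z(+\infty)$. Gronwall's inequality gives $|\Omega|\le K$ and $|\Omega-\Omega^0|\le K\varepsilon$.

Now $P$ is the limit as $l\to\infty$ of the product of the diagonal entries of the transfer matrix over $[-l,l]$. Diagonal phase factors cancel in this product. The factors $I+B(\pm l)$ contribute $O(l^{-1/2})$. Hence $P=\Omega_{11}\Omega_{22}$.

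For $g>0$, the Landau–Zener formula [13] gives $\Omega^0_{11}\Omega^0_{22}=e^{-2\pi g|c(0)|^2}$. Both sides are analytic in $g$, so this holds throughout the stated region. ∎

If $\varepsilon\le1/K$, we may take logarithms and apply Cauchy's estimate in $g$. This gives

$$\big|\Phi-|V(2k)|^2\big|+|\partial_g\Phi|\le K\varepsilon\qquad(g\text{ real},\ \tfrac12\le|g|\le2). \tag{11}$$

Moreover, $a$ has no real zeros for $0\le g\le2$. Since $a\equiv1$ at $g=0$, it has no zeros in $\operatorname{Im}\lambda\ge0$ for these $g$.

### 3.3 Passage through zero dispersion

First we record an energy bound. The Hamiltonian $H=\alpha\|\psi_x\|^2-\|\psi\|_4^4$ satisfies $H'=\alpha'\|\psi_x\|^2$. Where $|\alpha|\ge\frac12$, the Gagliardo–Nirenberg inequality gives $\|\psi_x\|^2\le C(|H|+\|f\|^6)$. Also $\big|\frac d{dz}\|x\psi\|\big|\le2\Lambda|\alpha|\|\psi_x\|$. Therefore the solution exists on $I_-$, and there

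$$\|\psi_x\|\le K,\qquad\|x\psi\|+\|V_y\|\le K(1+s). \tag{12}$$

**Lemma 3.** *There is a constant $K_1=e^{CR}$ with the following property. Let $T_0\ge1$, $T=(K_1T_0)^8$ and $h\ge T^8$, and define $z_0\in I_-$ by $s(z_0)=T$. Suppose that on $I_-$*

$$\|V\|_\infty\le\tfrac12\sqrt R,\qquad\operatorname{osc}V\le1/K_1\qquad\text{for }T_0\le s\le T. \tag{13}$$

*Then the solution exists up to $z=1$, and $a_{\rm out}$ has no zeros in $\operatorname{Im}\lambda\ge0$. Moreover $\|x\psi(1)\|\le K\Lambda$ and*

$$\sup_k|\Phi(1,k)-\Phi(z_0,k)|\le K\eta,\qquad\eta=T^{1/4}h^{8\delta-1/2}.$$

*Proof.* The constants $K$ in this proof do not depend on $K_1$. By (10) and (12),

$$\varepsilon(z_0)\le KT_0T^{2\delta-1/4}\le K/K_1.$$

Define $z_3\in I_+$ by $s(z_3)=h$ if $D(1)=0$, and put $z_3=1$ otherwise.

*The chirped stage.* Continue from $z_0$ towards $z_3$ for as long as $|V|^2\le R$ and $\varepsilon$ is small enough for (10) and (11) to hold. On $[z_0,z_1]$, (10) gives

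$$\varepsilon\le K\varepsilon(z_0)(s/T)^{2\delta-1/4}.$$

The interval $[z_1,z_2]$ has bounded $\tau$-length. On it, $\|V_y\|$ and $\|\psi_x\|$ grow at a rate at most $R$ in $\tau$. Using (10) again on $[z_2,z_3]$, we get

$$\varepsilon\le KT^{1/4}\Lambda^{4\delta}s^{-1/4}=K\eta D^{-1/4}\qquad\text{on }[z_0,z_3]. \tag{14}$$

On $[z_1,z_3]$ we have $s\ge h$, so there $\varepsilon\le KT^{1/4}h^{-1/8}\le K/K_1$. Since $d\tau\le2|ds|/s$ on $I_\pm$, these bounds give

$$\sup\varepsilon+\int\varepsilon\,d\tau\le K/K_1.$$

We control $|V|$ as in [14]. Put $\tilde V=e^{-i\partial_y^2/4s}V$. For any $v\in H^1$, the Cauchy–Schwarz inequality in the Fourier variable gives

$$\|(e^{-i\partial_y^2/4s}-1)v\|_\infty\le Cs^{-1/4}\|v_y\|.$$

Thus $\tilde V=V+O(\varepsilon)$ and, by (7), $i\tilde V_\tau+|\tilde V|^2\tilde V=O(R\varepsilon)$, uniformly in $y$. It follows that

$$\big||V(z,y)|-|V(z',y)|\big|\le C\varepsilon(z)+C\varepsilon(z')+CR\Big|\int_{z'}^z\varepsilon\,d\tau\Big|. \tag{15}$$

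For large $K_1$, both continuation conditions are strictly improved, so they hold up to $z_3$. The energy argument on $I_+$ now gives existence and $\|\psi_x\|\le K$ on all of $[-1,1]$. Hence $\|x\psi(1)\|\le K\Lambda$.

On $[z_0,z_1]$ and $[z_2,z_3]$, Eqs. (5), (11) and (14) give $|d\Phi/dz|\le K\eta D^{-1/4}$, and $D^{-1/4}$ is integrable. Across $[z_1,z_2]$, where $\alpha$ vanishes, use (15) together with (11) at the two endpoints. Altogether,

$$|\Phi(z_3)-\Phi(z_0)|\le K\eta.$$

By Lemma 2, at $z_3$ we have $P\ge1/K$, and $a$ has no zeros. This completes the proof if $z_3=1$.

*The refocusing stage.* Otherwise $1-z_3\le2/h$. At $z_3$, we have $\|x\psi\|\le\|V_y\|+2h\|\psi_x\|\le Kh$. On $[z_3,1]$ this norm changes by at most $2h\sup\|\psi_x\|$. Therefore

$$\|\psi\|_1\le C\|\psi\|^{1/2}\|x\psi\|^{1/2}\le Kh^{1/2}.$$

By (4) and (5), $P$ changes by at most $Kh^{-1/2}$ on this interval. So no real zero appears, and the number of zeros remains zero. The change in $\Phi$ is at most $Kh^{-1/2}\le K\eta$. ∎

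## 4. Fixed mass

We now prove Theorem 1. On $I_-$, with $s$ as the evolution variable, (2) reads

$$-i\psi_s+\psi_{xx}+2g|\psi|^2\psi=0,\qquad g=-1+O(s/\Lambda).$$

Let $\psi^0$ be the solution with $g\equiv-1$ and the same input. Its profile $V^0$ solves (7) with $\tau=\log s$ and $\beta=-1/(4s)$.

The function $\overline{\psi^0}$ solves the standard defocusing NLS equation. Let $r_0\in H^{1,1}$ be the reflection coefficient of $\bar f$, in the variable $y=2k$. Theorem 1.10 of [5] gives, uniformly in $y$,

$$V^0=We^{i\nu\log s}+O(s^{-1/5}),\qquad|W|^2=\nu=-\frac{\log(1-|r_0|^2)}{2\pi}=\frac{\log|a_{\rm in}(y/2)|}\pi, \tag{16}$$

$$\arg W=2\int_{-\infty}^y\log(y-y')\,d\nu(y')+\nu\log2-\frac\pi4-\arg\Gamma(i\nu)-\arg r_0. \tag{17}$$

Here $|W|^2\le\|f\|_1/\pi\le R/16$. The function $W$ is continuous and vanishes at infinity, and $\nu$ is Hölder continuous. Hence there is a $T_0\ge1$ such that

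$$\|V^0\|_\infty\le\tfrac13\sqrt R,\qquad\operatorname{osc}V^0\le1/(2K_1)\qquad\text{for }s\ge T_0. \tag{18}$$

This fixes $T$ independently of $h$. On $0\le s\le T$, both $\psi$ and $\psi^0$ are bounded in $H^1$. Gronwall's inequality gives $\|\psi-\psi^0\|=O(1/\Lambda)$, and so $\|\psi-\psi^0\|_\infty\to0$. Thus (13) holds for large $h$, and Lemma 3 shows that $a_{\rm out}$ has no zeros.

On the same range, $P\ge1$ and $\|\psi\|_1$ is bounded. So (5) gives $\Phi(z_0)-\Phi(-1)=O(1/\Lambda)$. Consequently

$$\chi(k):=\log|a_{\rm out}a_{\rm in}|=\pi\big(\Phi(-1,k)-\Phi(1,k)\big)=O(\eta).$$

It remains to control the phase. The function $\log(a_{\rm out}a_{\rm in})$ is analytic in the upper half-plane, continuous up to the real axis, and vanishes at infinity. Its imaginary part on the axis is therefore the Hilbert transform of $\chi$.

The trace formula gives $\|\chi\|_1\le\pi\|f\|^2$. By (4) and Lemma 3, $\chi$ has Hölder-$\frac12$ constant at most $K\Lambda$. Split the Hilbert integral at distances $\Lambda^{-4}$ and $\Lambda$, and apply the maximum principle. This yields

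$$\sup_{\operatorname{Im}\lambda\ge0}|\log(a_{\rm out}a_{\rm in})|\le C\|\chi\|_\infty\log\Lambda+K/\Lambda. \tag{19}$$

Choosing $8\delta<\frac12-\gamma$ proves Theorem 1. ∎

## 5. Large mass

Now let $\alpha=z$, $f=m\,\mathrm{sech}\,x$ and $\delta=1/64$. Then $K$ has the form $e^{C(1+M_0)}$, with $C$ absolute.

### 5.1 Extinction

Two steps of Section 4 were not quantitative: the choice of $T_0$, and the comparison of $\psi$ with $\psi^0$. We treat them in turn.

*One can take $T_0\le K$.* For the sech pulse, the off-diagonal scattering coefficients are unimodular constants times $\sinh(\pi m)\,\mathrm{sech}(\pi k)$ [12]. The Neumann series bounds $a_{\rm in}$ and its first four derivatives by $K$. Hence $\|r_0\|_{H^4}\le K$ and $1-|r_0|^2\ge1/K$.

Write $\arg\Gamma(i\nu)=\arg\Gamma(1+i\nu)-\pi/2$. Then (16) and (17) express $W$ as a product of $\bar r_0$, a smooth function of $|r_0|^2$, and the exponential of $i$ times the integral term in (17). The first three derivatives of that term are bounded by $C\|\nu\|_{H^4}$, as one sees by splitting at $y-y'=1$ and integrating by parts. Thus $\|W\|_{H^3}\le K$.

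Let $U=We^{i\nu\tau}$ and $w=V^0-U$. Then

$$iw_\tau+\beta w_{yy}+2|U|^2w+U^2\bar w=-\beta U_{yy}-2U|w|^2-\bar Uw^2-|w|^2w.$$

So Lemma 1 applies, with $G=K\tau^2e^{-\tau}$, on any half-line $[\tau,\infty)$ with $\tau\ge CR$ on which $\|w\|_\infty\le1/K$.

By (16), such half-lines exist and $\|w\|_\infty=O(e^{-\tau/5})$. Also $\|yw\|=O(1)$, by (12) for $\psi^0$. Splitting at $|y|=e^{2\tau/15}$ gives $\|w\|=O(e^{-2\tau/15})$, with an unspecified constant. Since $2/15>\delta$, we may let $\tau'\to\infty$ in Lemma 1. The unspecified constant disappears, leaving

$$\|w(\tau)\|\le K\tau^2e^{-\tau}.$$

The quantity $|\beta|\|V^0_y\|^2+\frac12\|V^0\|_4^4$ decreases with $\tau$, so $\|w_y\|\le Ke^{\tau/2}$. Therefore

$$\|w\|_\infty^2\le\|w\|\|w_y\|\le K\tau^2e^{-\tau/2}.$$

For $\tau\ge CR$ with $C$ large, this improves the assumed bound on $\|w\|_\infty$. By continuity it holds for all such $\tau$. Since $\operatorname{osc}U\le K\tau e^{-\tau/2}$, we obtain (18) with $T_0\le K$. Hence also $T\le K$.

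*Comparison on $0\le s\le T$.* Gronwall's inequality would now cost a second exponential, so we use inverse scattering. Let $q=|g|^{1/2}\bar\psi$ and $q^0=\overline{\psi^0}$ have defocusing reflection coefficients $r(\zeta)$ and $r^0(\zeta)=e^{-is\zeta^2}r_0(\zeta)$, where $\zeta=2k$.

By (12), both potentials are bounded by $K$ in $H^{1,1}$. The trace formulas for the energy and the Hamiltonian [10] then give $\|(1+|\zeta|)r\|\le K$. The same bound holds for $r^0$, and $\|r^0\|_{H^1}\le K$.

We recall the inverse problem from [5, §§1–3]. Let $C^\pm$ be the Cauchy projections, let $E_{ij}$ be the matrix units, and put

$$J^-=re^{i\zeta x}E_{12},\qquad J^+=-\bar re^{-i\zeta x}E_{21},\qquad\mathcal Cv=C^+(vJ^-)+C^-(vJ^+).$$

Then $\|\mathcal C\|_{L^2\to L^2}\le\|r\|_\infty$. The normalized Jost matrix $\mu$ has determinant 1, and

$$\mu=I+\mathcal C\mu,\qquad q(x)=\frac1{2\pi}\int\big(\mu(J^++J^-)\big)_{12}\,d\zeta. \tag{20}$$

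For $r^0$, the resolvent $(1-\mathcal C)^{-1}$ has norm at most $K$. Using (20) and its $\zeta$-derivative, with norms taken in $\zeta$, we get

$$\|\mu^0-I\|\le K,\qquad\|\mu^0_\zeta\|\le K(1+|x|)\|\mu^0\|_\infty.$$

The inequality $\|v\|_\infty^2\le2\|v\|\|v_\zeta\|$ then yields $\|\mu^0\|_\infty\le K(1+|x|)$. Outside an interval $|x|\le K$, the $L^1$ norm of $q^0$ is at most 1. Thus all transfer matrices of $q^0$, for real spectral parameter, are bounded by one constant $K_2=e^{CR}$.

As long as $\|q-q^0\|_1\le1/K_2$, the transfer matrices of $q$ are bounded by $eK_2$. The derivative of its scattering matrix with respect to $g$ is then at most $K$, while $|dg/ds|\le C/\Lambda$. Consequently

$$\|r-r^0\|_\infty+\sup_k|\Phi(z,k)-\Phi(-1,k)|\le K/\Lambda. \tag{21}$$

Interpolation with the weighted bounds gives $\|r-r^0\|_1+\|r-r^0\|\le K\Lambda^{-1/3}$. The resolvent identity in (20), followed by interpolation with $\|x(q-q^0)\|\le K$, gives

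$$\|q-q^0\|_\infty\le K\Lambda^{-1/3},\qquad\|q-q^0\|_1\le K\Lambda^{-1/9}.$$

For $\Lambda\ge e^{CR}$ with $C$ large, this improves the assumed $L^1$ bound. The estimates therefore hold up to $s=T$, and (18) implies (13).

Lemma 3, (19) and (21) now give the absence of zeros, and

$$|a_{\rm out}a_{\rm in}-1|\le Kh^{-3/8}\log h.$$

Since $h=E/(2m^2)$, Theorem 2(a) follows. ∎

### 5.2 Survival

Let $m\ge1$, and put $\sigma=m\Lambda=E^2/(4m^3)$. We must show that a soliton forms when $\sigma$ is below an absolute constant. We use Grenier's phase–amplitude splitting [15] in an analytic class, as in [16].

The function $\psi=m\Psi e^{im\phi}$ solves (2) if $\phi_z=\sigma(2|\Psi|^2-zv^2)$, where $v=\phi_x$, and

$$\Psi_z=i\Lambda z\Psi_{xx}-\sigma z(2v\Psi_x+v_x\Psi),\qquad v_z=\sigma(2|\Psi|^2-zv^2)_x .$$

At $z=-1$ we take $\Psi=\mathrm{sech}\,x$ and $\phi=0$.

Use the algebra norm $|v|_\rho=\int e^{\rho|\xi|}|\hat v|\,d\xi$, with $\rho=(3-z)/4$. It is finite for $\mathrm{sech}\,x$ because $\rho\le1<\pi/2$. Put $N=|\Psi|_\rho+|v|_\rho$ and $N_1=|\Psi_x|_\rho+|v_x|_\rho$. The dispersive term does not affect the norm, so

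$$N'\le\big(-\tfrac14+C\sigma N\big)N_1.$$

For small $\sigma$, therefore, $N\le N(-1)$. The same estimate holds for Fourier truncations of the system, which yields a solution on $[-1,1]$.

Since $\rho\ge\frac12$, each $x$-derivative of $\Psi$ and $v$ is uniformly bounded. The equation for $v$ then shows that $v$ and each of its derivatives are $O(\sigma)$. The usual energy estimate for the linear equation for $\Psi$ gives $\|\Psi\|_{H^2}\le C$. As $\int_{-1}^1z\,dz=0$, Duhamel's formula gives $\|\Psi(1)-\mathrm{sech}\|_{H^1}\le C\sigma$. Thus, at $z=1$ and for small $\sigma$,

$$H=m^4\big(\|\Psi_x/m+iv\Psi\|^2-\|\Psi\|_4^4\big)\le m^4\big(\tfrac23-\tfrac43+C\sigma\big)<0.$$

Suppose $a_{\rm out}$ had no zero in $\operatorname{Im}\lambda>0$. Then $-\log|a_{\rm out}|$ would be the Poisson integral of a nonnegative measure. By the large-$\lambda$ expansion of $\log a$ [10], $H$ would be a positive multiple of the second moment of this measure. This contradicts $H<0$ and proves Theorem 2(b). ∎

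## 6. Conclusion

The decay into radiation observed in [1] occurs for every mass and every pulse shape in $H^{1,1}$. Its cause is the adiabatic invariance of $\alpha\log|a(k)|$. A short pulse disperses in the normal region, and it crosses the zero of $\alpha$ with its intensity profile $|V|^2$ essentially frozen. It then refocuses with $|a|$ bounded away from zero on the real axis, so no eigenvalue can enter the upper half-plane. The output spectrum is given by $a_{\rm out}a_{\rm in}\to1$.

For the sech pulse with $M_0\ge\pi$, the energy above which only radiation is produced lies between $cM_0^{3/2}$ and $e^{CM_0}$. We have not evaluated these constants or determined the true growth rate. The thin breather layer conjectured in [1], third-order dispersion, and profiles that refocus the pulse before $z=1$ are not treated here.
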